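\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\levy}{L\'{e}vy }
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ind}[1]{\mathrm{1}_{\{#1\}}}
\renewcommand{\a}{\alpha}
\newcommand{\bs}{\boldsymbol}
\newcommand{\be}{{\bs e}}
\newcommand{\matI}{\mathbb{I}}
\newcommand{\matO}{\mathbb{O}}
\newcommand{\oW}{\overline W}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{Potential measures of one-sided Markov additive processes\\ with barriers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ivanovs' formulas for the potential measures of a defective spectrally negative Markov additive process with up to two barriers, each reflecting or terminating. Inversion of one martingale identity gives the potential measure up to a constant matrix, which is then found from a linear equation at the lower barrier. The proof uses no exit identities, occupation densities or time reversal. The required differentiability and invertibility of the scale matrices come out of the same argument.
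\end{abstract}

\section{Introduction}
Markov additive processes (MAPs) are the regime-switching counterparts of \levy processes, and they drive many queueing and risk models, see~\cite[Ch.~XI]{APQ}. In such models the level usually meets barriers, at which it is either pushed back or stopped. The potential measure records the expected time that the resulting process spends in each set.

For a MAP without positive jumps, Ivanovs~\cite{Iv} expressed this measure through the scale matrix $W$ in all nine scenarios, where each of the two barriers is reflecting, terminating or absent. Some scenarios were also treated by Feng and Shimizu~\cite{FS}. The proof in~\cite{Iv} has three stages. Terminating barriers are handled by occupation densities, hitting probabilities and the two-sided exit formula. Two reflecting barriers are reduced to that case by time reversal and a pathwise duality of Lindley type. The mixed cases then require the exit laws of both one-sided reflections and the differentiability of $W$, which are taken from~\cite{IP}. Recent extensions to other classes of MAPs rest on local times and exit systems~\cite{Noba}, or on path decompositions and overshoot transforms~\cite{MRS}.

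Here the three stages are replaced by one computation. A martingale identity shows that the potential measure is a convolution of $W$ with sources placed at the starting point and at the barriers. Since $W$ vanishes on the negative half-line, a source affects only the levels below it. Hence the source at the lower barrier, however complicated, is invisible between the barriers, while the upper barrier contributes one unknown matrix. This matrix is fixed by conservation of mass if the lower barrier reflects, and by the absence of mass below that barrier if it terminates.

The martingale is that of Asmussen and Kella~\cite{AK}, which extends the one of Kella and Whitt~\cite{KW}. It has been applied to exit problems in~\cite{KP05,NY,KP08} and to two-sided reflection in~\cite{AP,DIKM}. Inverting such an identity on an interval by means of scale functions is also a known device for stationary L\'evy-driven queues, see~\cite{BBR}. The formulas below are those of~\cite{Iv}. Our contribution is the observation that this device, completed by the two boundary equations~\eqref{eq:bc_refl} and~\eqref{eq:bc_term}, proves all of them.

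Sections~\ref{sec:prelim} and~\ref{sec:matrices} describe the model and the matrices in the formulas. The martingale identity is derived and inverted in Section~\ref{sec:balance}. Section~\ref{sec:two} treats two barriers, Section~\ref{sec:one} the remaining scenarios, and Section~\ref{sec:remarks} contains some remarks. Together, Theorems~\ref{thm:two} and~\ref{thm:one} comprise Theorem~1, Theorem~2 and Corollary~2 of~\cite{Iv}, in the numbering of its September 2013 preprint.

\section{Preliminaries}\label{sec:prelim}
Let $(X,J)$ be a MAP with $X(0)=0$, on a filtration $(\mathcal F_t)$ satisfying the usual conditions. The phase $J$ is an irreducible Markov chain on $\{1,\ldots,n\}$. In phase $j$ the level $X$ moves as a \levy process $X_j$ which has no positive jumps and is not a downward subordinator. A change of phase may trigger a negative jump. The process is \emph{defective}: $J$ is killed at phase-dependent rates, not all zero, so its lifetime $\zeta$ has finite mean. We keep $X$ constant, equal to $X(\zeta-)$, from time $\zeta$ on.

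Let $\be(t)$ be the row vector with entries $\ind{J(t)=j}$. It is zero for $\zeta\leq t\leq\infty$. For a random row vector $\bs\xi$ we denote by $\e\bs\xi$ the matrix whose $i$th row is the expectation of $\bs\xi$ given $J(0)=i$. Thus $\e\be(0)=\matI$, and the matrix exponent $F$ of the MAP satisfies
\[\e[e^{\a X(t)}\be(t)]=e^{F(\a)t},\qquad \a,t\geq 0.\]
Inequalities between matrices are entrywise. For a matrix of measures $m$ we put $\wh m(\a)=\int e^{\a x}m(\D x)$.

The barriers are at $-a$ and $b$, where $a,b\in[0,\infty]$ and $c=a+b>0$. As in~\cite{Iv}, a vertical bar marks a terminating barrier, a square bracket a reflecting one, and a round bracket an absent one. For example, $I=[-a,b|$ stands for reflection at $-a$ and termination at~$b$. In every scenario $I$ we write
\[Y=X+L-K,\qquad T=\inf\{t\geq 0:Y(t)\notin[-a,b]\},\]
where $L$ and $K$ are the Skorokhod regulators at $-a$ and $b$, see~\cite[Sec.~XIV.3]{APQ}. A regulator is identically zero unless its barrier reflects. Otherwise it is adapted, non-decreasing and right-continuous, starts at $0$, and keeps $Y$ from crossing the barrier. The measure $\D L$ is carried by $\{t:Y(t)=-a\}$, and $\D K$ by $\{t:Y(t)=b\}$. Because $X$ has no positive jumps, $K$ is continuous and $Y$ has no positive jumps either. So $Y\leq b$ on $[0,T]$, and on $\{T<\infty\}$ either $Y(T)=b$ or $Y(T)\leq -a$.

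The potential measure is the matrix of finite measures
\[U_I(A)=\e\int_0^T\ind{Y(t)\in A}\be(t)\D t.\]
It is carried by $[-a,b]$, and $u_I$ denotes its density on $(-a,b)$. We drop the index $I$ when the scenario is clear.

\section{The fundamental matrices}\label{sec:matrices}
Let $\tau_x^+=\inf\{t\geq 0:X(t)>x\}$. Since $X$ passes upwards continuously, $J(\tau_x^+)$, $x\geq0$, is a Markov chain. Its rate matrix is denoted by $G$:
\begin{equation}\label{eq:G}
\e\be(\tau_x^+)=e^{Gx},\qquad x\geq 0.
\end{equation}
The lifetime $\sup_t X(t)$ of this chain is finite, so all eigenvalues of $G$ have negative real parts.

The scale matrix $W$ is the function which is zero on $(-\infty,0)$, continuous on $[0,\infty)$, and satisfies
\begin{equation}\label{eq:W}
\int_0^\infty e^{-\a x}W(x)\D x=F(\a)^{-1}
\end{equation}
for all large $\a$, with absolute convergence. The matrix $W(0)$ is diagonal, and
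\begin{equation}\label{eq:W0}
W_{jj}(0)=\begin{cases}1/d_j&\text{if $X_j$ has bounded variation and drift $d_j>0$,}\\0&\text{if $X_j$ has unbounded variation.}\end{cases}
\end{equation}
See~\cite[Thm.~1 and Sec.~4]{IP}, or Section~\ref{sec:existence} for a direct verification. No other property of $W$ is assumed. We put
\[\oW(x)=\int_{-\infty}^xW(y)\D y,\qquad Z(x)=\matI-\oW(x)F(0).\]

Finally, let
\begin{equation}\label{eq:HR}
H(x)=e^{Gx}W(x),\qquad H=\lim_{x\to\infty}H(x),\qquad R=H^{-1}GH.
\end{equation}
We prove in Section~\ref{sec:one} that the limit exists and is invertible. These are the matrices $H$ and $R$ of~\cite{Iv}. Indeed, $H(x)$ is the expected occupation density at $0$ up to time $\tau_x^+$ by~\cite[Thm.~1]{IP}, and $R$ is the left solution of $F(-R)=\matO$, see~\cite{ILT} and Section~\ref{sec:existence}. Neither interpretation enters the proofs.

\section{The balance equation}\label{sec:balance}
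In this section $b<\infty$. The action of the upper barrier is summarized by the matrices
\[P=\e[\ind{Y(T)=b}\be(T)],\qquad B=\e\int_0^T\be(t)\D K(t).\]
Note that $B=\matO$ if this barrier terminates, and $P=\matO$ if it reflects.

The action of the lower barrier is summarized by two matrices of nonnegative measures on $(-\infty,-a]$,
\[\nu(\D y)=\e[\ind{Y(T)\in\D y}\be(T)],\qquad \lambda(\D y)=\e\ell_T(\D y).\]
Here $\ell_t$ records the levels through which $L$ has pushed the process:
\[\ell_t(\D y)=\delta_{-a}(\D y)\int_0^t\be(s)\D L^{\rm c}(s)+\sum_{s\leq t}\be(s)\ind{-a-\Delta L(s)<y<-a}\D y,\]
where $L^{\rm c}$ is the continuous part of $L$. We have $\lambda=\matO$ unless the lower barrier reflects, and $\nu=\matO$ unless it terminates. Neither measure will have to be computed.

\begin{lemma}\label{lem:balance}
The matrices $B$ and $\wh\lambda(\a)$, $\a>0$, are finite, and for $\a\geq 0$
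\begin{equation}\label{eq:balance}
\wh U(\a)F(\a)=e^{\a b}P+\wh\nu(\a)-\matI+\a\bigl(e^{\a b}B-\wh\lambda(\a)\bigr),
\end{equation}
where the last term is omitted if $\a=0$.
\end{lemma}
This is the identity of~\cite{AK} evaluated at $T$. We include its derivation.
\begin{proof}
The variable $K(T)$ is finite because $\zeta$ is. Choose $k>0$ such that, for $Y$ started at $b$ in any phase, $K(T)>k$ has probability at most $1/2$. When $K$ first exceeds a multiple of $k$ we have $Y=b$. So the strong Markov property gives $\p(K(T)>mk)\leq 2^{-m}$ for every initial phase, and $B$ is finite.

Put $N(t)=e^{\a X(t)}\be(t)$. Since $\e[N(t+s)\,|\,\mathcal F_t]=N(t)e^{F(\a)s}$, the process $M(t)=N(t)-\int_0^tN(s)\D s\,F(\a)$ is a martingale. The process $V=e^{\a(L-K)}$ has finite variation, so $\D(VN)=V_-\D N+N\D V$. Moreover $VN=e^{\a Y}\be$, and as the regulators act only at their barriers,
\begin{align*}
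\int_0^tN\D V&=\a\int_0^te^{\a Y}\be\,\D(L^{\rm c}-K)+\sum_{s\leq t}e^{\a Y(s)}\bigl(1-e^{-\a\Delta L(s)}\bigr)\be(s)\\
&=\a\wh\ell_t(\a)-\a e^{\a b}\int_0^t\be\,\D K.
\end{align*}
Therefore
\[e^{\a Y(t)}\be(t)-\be(0)-\int_0^te^{\a Y}\be\,\D s\,F(\a)+\a e^{\a b}\int_0^t\be\,\D K-\a\wh\ell_t(\a)\]
equals the local martingale $\int_0^tV_-\D M$. Take expectations at $T\wedge T_m$, where $T_m$ is a localizing sequence, and let $m\to\infty$. The first four terms converge by dominated convergence, because $Y\leq b$ on $[0,T]$ and both $\zeta$ and $K(T)$ are integrable. The last term converges monotonically, and so its limit is finite as well. This gives~\eqref{eq:balance}.
\end{proof}

\begin{prop}\label{prop:tail}
For every $x\in\R$
\begin{equation}\label{eq:tail}
\begin{split}
U[x,\infty)={}&P\oW(b-x)+BW(b-x)-\oW(-x)\\
&+\int\nu(\D y)\oW(y-x)-\int\lambda(\D y)W(y-x).
\end{split}
\end{equation}
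The last two terms vanish for $x\geq -a$, and $U\{-a\}=\matO$.
\end{prop}
\begin{proof}
Use the transform $f\mapsto\int e^{\a x}f(x)\D x$ with large $\a$. It sends $U[x,\infty)$ to $\wh U(\a)/\a$. By~\eqref{eq:W} it sends $\int m(\D y)W(y-x)$ to $\wh m(\a)F(\a)^{-1}$, and replacing $W$ by $\oW$ divides the result by $\a$. Hence the transform of~\eqref{eq:tail} is~\eqref{eq:balance} multiplied on the right by $F(\a)^{-1}/\a$. Both sides of~\eqref{eq:tail} vanish for $x>b$ and are left-continuous, so they coincide.

The measures $\nu$ and $\lambda$ live on $(-\infty,-a]$. So the last two terms vanish for $x>-a$, and at $x=-a$ they add up to $-\lambda\{-a\}W(0)$. The other terms on the right are continuous at $-a$, because $c>0$. Thus $U\{-a\}=-\lambda\{-a\}W(0)$. The left side is nonnegative and the right side is nonpositive, so both are zero.
\end{proof}

\section{Two barriers}\label{sec:two}
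\begin{theorem}\label{thm:two}
Consider a defective MAP, and let $a,b<\infty$ and $c=a+b>0$. The function $W$ is locally Lipschitz on $(0,\infty)$ and has a right derivative $W_+'$ there. The matrices $F(0)$, $W(c)$, $W'_+(c)$ and $Z(c)$ are invertible. On $(-a,b)$ the potential measures have the densities
\begin{align}
u_{|-a,b|}(x)&=W(a)W(c)^{-1}W(b-x)-W(-x),\label{eq:tt}\\
u_{[-a,b|}(x)&=Z(a)Z(c)^{-1}W(b-x)-W(-x),\label{eq:rt}\\
u_{|-a,b]}(x)&=W(a)W'_+(c)^{-1}W'(b-x)-W(-x),\label{eq:tr}\\
u_{[-a,b]}(x)&=-Z(a)F(0)^{-1}W(c)^{-1}W'(b-x)-W(-x).\label{eq:rr}
\end{align}
There is no mass at $-a$, nor at $b$ if this barrier terminates, while
\[U_{|-a,b]}\{b\}=W(a)W'_+(c)^{-1}W(0),\qquad U_{[-a,b]}\{b\}=-Z(a)F(0)^{-1}W(c)^{-1}W(0).\]
\end{theorem}
For \levy processes these formulas are classical, see~\cite{Suprun,Bertoin97} for~\eqref{eq:tt} and~\cite{Pist03,Pist04,Doney} for the reflected cases.

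\begin{proof}
\emph{Reflection at $-a$.} Here $\nu=\matO$, and~\eqref{eq:balance} with $\a=0$ reads $U(\R)F(0)=P-\matI$. By Proposition~\ref{prop:tail} with $x=-a$ we have $U(\R)=P\oW(c)+BW(c)-\oW(a)$. Combining the two,
\begin{equation}\label{eq:bc_refl}
PZ(c)-BW(c)F(0)=Z(a).
\end{equation}
In the scenarios $[0,c|$ and $[0,c]$ this becomes $PZ(c)=\matI$ and $-BW(c)F(0)=\matI$, respectively. Hence $Z(c)$, $W(c)$ and $F(0)$ are invertible for every $c>0$.

\emph{Termination at $-a$.} Here $\lambda=\matO$. The left side of~\eqref{eq:tail} takes the same value at $-a-\epsilon$ and at $-a$ for all $\epsilon>0$. Subtracting, we get
\begin{equation}\label{eq:incr}
B\bigl(W(c+\epsilon)-W(c)\bigr)=\int_0^\epsilon\Bigl(W(a+z)-PW(c+z)-\int\nu(\D y)W(y+a+z)\Bigr)\D z.
\end{equation}
The integrand is locally bounded, and as $z\downarrow 0$ it tends to $W(a)-PW(c)-\nu\{-a\}W(0)$.

We claim that $\nu\{-a\}W(0)=\matO$. By~\eqref{eq:W0} it suffices to rule out that $Y(T)=-a$ and $J(T)=j$ with $X_j$ of bounded variation. For such $j$ we have $X_j(t)/t\to d_j>0$ a.s.\ as $t\downarrow0$, see~\cite[Ch.~VI]{Bertoin}. By the strong Markov property, $Y$ would then stay in $(-a,b)$ for a while after $T$, contrary to the definition of~$T$.

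Now apply~\eqref{eq:incr} in the scenario $|-c,0]$, where $P=\matO$. It gives
\[B\bigl(W(c+\epsilon)-W(c)\bigr)/\epsilon\to W(c)\qquad\text{as }\epsilon\downarrow 0.\]
The limit is invertible, and hence so is this particular $B$. Thus $W'_+(c)=B^{-1}W(c)$ exists and is invertible, and by~\eqref{eq:incr} $W$ is locally Lipschitz on $[c,\infty)$. This holds for every $c>0$. Returning to general $a$ and $b$, we divide~\eqref{eq:incr} by $\epsilon$ and let $\epsilon\downarrow0$ to obtain
\begin{equation}\label{eq:bc_term}
PW(c)+BW'_+(c)=W(a).
\end{equation}

\emph{Conclusion.} Since $W$ is locally Lipschitz on $(0,\infty)$, Proposition~\ref{prop:tail} shows that $U$ has a density on $(-a,b)$, and that
\begin{equation}\label{eq:density}
u(x)=PW(b-x)+BW'(b-x)-W(-x),\qquad U\{b\}=BW(0),\qquad U\{-a\}=\matO.
\end{equation}
In each scenario one of $P$ and $B$ is zero, and the other is read off from~\eqref{eq:bc_refl} or~\eqref{eq:bc_term}. This gives all the stated formulas.
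\end{proof}

\section{At most one barrier}\label{sec:one}
\begin{theorem}\label{thm:one}
For a defective MAP the limit $H$ in~\eqref{eq:HR} exists and is invertible. On the corresponding open intervals the potential measures have the densities
\begin{align}
u_{(-\infty,b|}(x)&=e^{Gb}W(b-x)-W(-x),\label{eq:nt}\\
u_{(-\infty,b]}(x)&=-G^{-1}e^{Gb}W'(b-x)-W(-x),\label{eq:nr}\\
u_{(-\infty,\infty)}(x)&=e^{Gx}H-W(-x)=He^{Rx}-W(-x),\label{eq:nn}\\
u_{|-a,\infty)}(x)&=W(a)e^{R(a+x)}-W(-x),\label{eq:tn}\\
u_{[-a,\infty)}(x)&=Z(a)F(0)^{-1}Re^{R(a+x)}-W(-x).\label{eq:rn}
\end{align}
There is no mass at a barrier, except for $U_{(-\infty,b]}\{b\}=-G^{-1}e^{Gb}W(0)$.
\end{theorem}
\begin{proof}
\emph{No lower barrier.} Let $a=\infty$ and $b<\infty$. Then $\nu=\lambda=\matO$, and~\eqref{eq:density} still follows from Proposition~\ref{prop:tail}. Under termination, $P=e^{Gb}$ by~\eqref{eq:G}. Under reflection, $K(t)=(\sup_{s\leq t}X(s)-b)^+$, and a change of variable gives
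\[B=\int_b^\infty\e\be(\tau_x^+)\D x=-G^{-1}e^{Gb}.\]
This proves~\eqref{eq:nt}, \eqref{eq:nr} and the claims about the mass at~$b$.

In the three remaining scenarios we add a terminating barrier at $b$ and let $b\to\infty$. The potential measure then increases to the required one. So no mass appears at $-a$, and it is enough to find the limits of the densities, locally uniformly in~$x$.

\emph{No barriers.} The first term in~\eqref{eq:nt} equals $e^{Gx}H(b-x)$. For $0<x<b$ it is the whole density. Being continuous in $x$, it is nonnegative and non-decreasing in $b$ at every such $x$. Letting $x\downarrow0$ we see that $H(b)$ is nonnegative and non-decreasing. It is also bounded, because for $b>1$
\[\Bigl(\int_0^1e^{Gx}\D x\Bigr)H(b-1)\leq U_{(-\infty,\infty)}(\R),\]
and the first factor is nonnegative with a positive diagonal. Hence $H$ exists, and the first form of~\eqref{eq:nn} follows.

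Suppose that $H\bs v=\bs 0$. Then $W(y)\bs v=-u_{(-\infty,\infty)}(-y)\bs v$ is integrable over $y>0$. But for $y>1$ the matrix $W(1)W(y)^{-1}$ is substochastic, since by~\eqref{eq:bc_term} it is the matrix $P$ of the scenario $|-1,y-1|$. So $\|W(1)\bs v\|_\infty\leq\|W(y)\bs v\|_\infty$ for all $y>1$, which forces $W(1)\bs v=\bs 0$ and thus $\bs v=\bs 0$. Therefore $H$ is invertible, and $e^{Gx}H=He^{Rx}$.

\emph{No upper barrier.} Fix $a<\infty$ and let $b\to\infty$, so that $c\to\infty$. We have
\[e^{Gc}W(b-x)=e^{G(a+x)}H(b-x)\to He^{R(a+x)},\qquad e^{Gc}W(c)\to H,\]
and by dominated convergence
\[e^{Gc}Z(c)=e^{Gc}-\int_0^ce^{Gy}H(c-y)\D y\,F(0)\to G^{-1}HF(0)=HR^{-1}F(0).\]
Consequently
\[W(c)^{-1}W(b-x)\to e^{R(a+x)},\qquad Z(c)^{-1}W(b-x)\to F(0)^{-1}Re^{R(a+x)},\]
locally uniformly in $x$. So~\eqref{eq:tt} and~\eqref{eq:rt} turn into~\eqref{eq:tn} and~\eqref{eq:rn}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
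\subsection{The definitions of $W$ and $R$}\label{sec:existence}
The quoted properties of $W$ can themselves be obtained from Lemma~\ref{lem:balance}, whose proof does not involve~$W$. In the scenario $(-\infty,0]$ we have $B=-G^{-1}$, and the lemma reads $\wh U(\a)F(\a)=-G^{-1}(\a\matI+G)$. So for large $\a$ the matrix $F(\a)^{-1}=-(\a\matI+G)^{-1}G\wh U(\a)$ is the transform of
\[W(x)=-G\int_{[-x,0]}e^{-G(x+y)}U_{(-\infty,0]}(\D y),\qquad x\geq 0.\]
This function is continuous, because $U\{-x\}=\matO$ for $x>0$. Indeed, suppose that $Y(t)=-x$ and that $t$ is not a jump time. Then $K$ and $J$ are constant on $[s,t]$ for some rational $s<t$, and $X(t)-X(s)=-x-Y(s)$. For each $s$ such times $t$ form a null set a.s., since a \levy process which is not compound Poisson spends no time at a given point~\cite[Prop.~I.15]{Bertoin}. Finally, $W(0)=\lim_{\a\to\infty}\a F(\a)^{-1}$. This gives~\eqref{eq:W0}, since $F(\a)$ differs by a bounded term from the diagonal matrix of the Laplace exponents $\psi_j(\a)$ of the $X_j$, and $\a/\psi_j(\a)$ tends to $1/d_j$ or to $0$, respectively.

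As for $R$, the function $\phi(\a)=\int_{-\infty}^0e^{\a x}u_{(-\infty,\infty)}(x)\D x$ is analytic in the right half-plane. By~\eqref{eq:nn} it equals $H(\a\matI+R)^{-1}-F(\a)^{-1}$ for large~$\a$. Hence $(\a\matI+R)^{-1}F(\a)=H^{-1}(\matI+\phi(\a)F(\a))$ has no poles in that half-plane. Its contour integral around the spectrum of $-R$ therefore vanishes, which is the equation $F(-R)=\matO$ with $R$ acting from the left.

\subsection{Exit identities and non-defective processes}
Equations~\eqref{eq:bc_term} and~\eqref{eq:bc_refl} with $B=\matO$ give the matrices $W(a)W(c)^{-1}$ and $Z(a)Z(c)^{-1}$ of upward exit probabilities found in~\cite{IP}. They are inputs to the proof in~\cite{Iv} and by-products here. The formulas for non-defective processes and for limiting distributions in~\cite[Sec.~8]{Iv} are deduced there from the defective case by letting the killing rates tend to zero. That step applies unchanged, and we have nothing to add to it.

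\end{document}
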